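\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Wc}{W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Curvature estimates via Killing fields]{Curvature estimates for homogeneous Ricci flows via Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the curvature estimate of B\"ohm, Lafuente and Simon for homogeneous Ricci flows, and of the gap theorem $\Vert\Rm\Vert\le C(n)\Vert\Ric\Vert$ behind it. Elementary comparison geometry provides a good scalar product on the Lie algebra of Killing fields, and the rest is a computation at one point. No convergence theory, elliptic regularity or splitting theorem is needed, and the constants are effective.
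\end{abstract}

\maketitle

A Riemannian manifold is \emph{homogeneous} if its isometry group is transitive, and a Ricci flow is homogeneous if each of its metrics is. B\"ohm \cite{Bo} showed that such a flow is of Type I if it becomes extinct and of Type III if it is immortal, with constants depending on the initial metric. B\"ohm, Lafuente and Simon \cite{BLS} removed this dependence, and also treated ancient solutions, by means of the following estimate.

\begin{mainthm}[\cite{BLS}]\label{main:flow}
There is a constant $C(n)$ such that every homogeneous Ricci flow $(M^n,g(t))_{t\in[a,b]}$ satisfies
\[
 \Vert\Rm(g(b))\Vert\le C(n)\cdot\max\big\{\tfrac1{b-a}\,,\ \scal(g(b))-\scal(g(a))\big\}.
\]
\end{mainthm}

The difficulty lies in a statement about a single metric.

\begin{mainthm}[Gap Theorem, \cite{BLS}]\label{main:gap}
There is a constant $C_0(n)\ge1$ such that every homogeneous space $(M^n,g)$ satisfies
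\[
 \Vert\Rm(g)\Vert\le C_0(n)\cdot\Vert\Ric(g)\Vert .
\]
\end{mainthm}

The proof in \cite{BLS}, which is the only earlier one known to us, is indirect. A sequence of counterexamples is lifted to balls in the tangent spaces and shown to subconverge to an incomplete, locally homogeneous, Ricci flat space (see \cite{Ped} for more on such limits). The limit is flat by Spiro's local version \cite{Sp} of the theorem of Alekseevskii and Kimel'fel'd \cite{AK}, which rests on the splitting theorem. A harmonic radius argument in the style of \cite{And} then gives convergence in $W^{2,p}$, and hence a contradiction.

The proof below uses none of these results. In particular, the flatness of Ricci flat homogeneous spaces is a consequence rather than an input. It also shows that $C_0(n)$ can be taken to be $2^n$ times a polynomial in $n$.

To describe it, let $M$ be connected, let $G$ be its isometry group and let $\Lg$ be its Lie algebra of Killing fields. An \emph{equivariant form} is a smooth family $P=(P_p)_{p\in M}$ of symmetric bilinear forms on $\Lg$ with
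\[
 P_{f(p)}(f_*X,f_*Y)=P_p(X,Y)\qquad\text{for all } f\in G .
\]
The metric gives an example, $(X,Y)\mapsto\langle X(p),Y(p)\rangle$, which we also call $g$. The Laplacian acts on equivariant forms by $(\Delta P)(X,Y)=\Delta(P(X,Y))$.

\begin{mainthm}\label{main:Q}
A connected homogeneous space $(M^n,g)$ with $\Ric\ge-g$ admits a positive definite equivariant form $Q$ with $\Delta Q\le\lambda Q$, where $\lambda=26n$.
\end{mainthm}

Suppose that $\Vert\Ric\Vert\le1$. The structure constants of $\Lg$ may still be arbitrarily large. However, comparing $\Delta Q\le\lambda Q$ with Bochner's formula shows that the Levi-Civita connection agrees, up to a bounded error, with the adjoint representation written in a $Q$-orthonormal basis. By the Jacobi identity, $\Rm$ is then the exterior derivative of a bounded tensor plus a bounded term. The second Bianchi identity turns this into a bound for $\Rm$.

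If $M$ is compact, any constant $\Ad(G)$-invariant scalar product serves as $Q$. In that case the proof is algebraic, as asked for in \cite{BLS}. In general, our proof of Theorem \ref{main:Q} is geometric.

Several ingredients have precedents. The closest is B\"ohm's algebraic proof of Bochner's theorem \cite{Bo}, extended in \cite{Ar}, which estimates the Ricci curvature in an extremal eigendirection of $g$ relative to a bi-invariant metric. We replace that metric by $Q$ and run through all eigendirections in order. Sorting curvature terms by triples of indices is familiar from \cite{WZ}. Integrating the Riccati equation goes back to E.~Hopf and Green \cite{Gr}, and was used by Dai and Wei \cite{DW} to bound Jacobi fields under a lower Ricci bound. The divergence free tensor in the last step is essentially the one attached to the Gauss--Bonnet integrand of Lanczos \cite{La}.

Section \ref{sec:killing} derives the Gap Theorem from Theorem \ref{main:Q}, which is proved in Section \ref{sec:Q}. Theorem \ref{main:flow} follows in Section \ref{sec:flow}, and Section \ref{sec:size} records the size of the constants. Throughout, $n\ge2$, $M$ is connected (otherwise pass to a component), and the squared norm of a tensor is the sum of the squares of its components in an orthonormal basis.

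\section{Killing fields on homogeneous spaces}\label{sec:killing}

In this section we take Theorem \ref{main:Q} for granted and prove the Gap Theorem. By scaling, it suffices to bound $\Vert\Rm\Vert$ in terms of $n$ when $\Vert\Ric\Vert\le1$. (If $\Ric=0$, this bound applies to every multiple of $g$ and forces $\Rm=0$.) So we assume $\Vert\Ric\Vert\le1$, and write $O(1)$ for any quantity bounded in terms of $n$ alone.

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R_{ijkl}=\langle R(e_i,e_j)e_k,e_l\rangle$, and the bracket of $\Lg$ is that of vector fields. Following Kostant \cite{Ko}, for $X\in\Lg$ let $A_X=-\nabla X$. This endomorphism is skew-symmetric, and it acts on tensors as the derivation $\mathcal L_X-\nabla_X$. Since $\mathcal L_XA_Y=A_{[X,Y]}$, one has
\begin{equation}\label{eq:kostant}
 [X,Y]=A_XY-A_YX,\qquad R(X,Y)=[A_X,A_Y]-A_{[X,Y]}
\end{equation}
for $X,Y\in\Lg$. Moreover,
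\begin{equation}\label{eq:inv}
 \nabla_XS=-A_X\cdot S\qquad\text{for every $G$-invariant tensor field } S.
\end{equation}
We also use Bochner's formula $\frac12\Delta\Vert X\Vert^2=\Vert A_X\Vert^2-\Ric(X,X)$.

Fix $o\in M$, with isotropy group $H$ and isotropy algebra $\Lh$. Unless they are being differentiated, all objects are evaluated at $o$. Let $Q$ be as in Theorem \ref{main:Q}, and let $\Lm$ be the $Q$-orthogonal complement of $\Lh$ in $\Lg$. It is $H$-invariant, so $[\Lh,\Lm]\subset\Lm$. Choose a $Q$-orthogonal basis $Y_1,\dots,Y_n$ of $\Lm$ such that the vectors $e_i=Y_i(o)$ are orthonormal and the lengths $q_i=Q(Y_i,Y_i)^{1/2}$ satisfy
\[
 q_1\le q_2\le\dots\le q_n .
\]
The isometry $(\Lm,Q)\to T_oM$, $Y_i/q_i\mapsto e_i$, is $H$-equivariant, because it is the orthogonal factor in the polar decomposition of the evaluation map. Using this isometry to identify $\Lg$ with the Euclidean space $T_oM\oplus\Lh$, we write
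\[
 \ad X=\begin{pmatrix}\theta_X&\beta_X\\ \eta_X&*\end{pmatrix},\qquad X\in\Lg .
\]
Equivariance gives $\theta_Z=A_Z$ for $Z\in\Lh$. Hence
\[
 \omega_X:=\theta_X-A_X
\]
depends only on the value $X(o)$. The resulting tensor is $H$-invariant, so it extends to a $G$-invariant one-form $\omega$ with values in $\mathrm{End}(TM)$.

We abbreviate $A_{Y_i}$ to $A_i$, and likewise for $\theta,\beta,\eta$. Put $N=\sum_kA_ke_k$ and
\[
 a_{ijk}=\langle A_ie_j,e_k\rangle,\qquad
 c_{ijk}=\langle[Y_i,Y_j],e_k\rangle,\qquad
 \theta_{ijk}=\langle\theta_ie_j,e_k\rangle .
\]
Then
\begin{equation}\label{eq:coeff}
 a_{ijk}=-a_{ikj},\qquad c_{ijk}=-c_{jik}=a_{ijk}+a_{jki},\qquad
 \theta_{ijk}=\tfrac{q_k}{q_j}\,c_{ijk}.
\end{equation}

\begin{lem}\label{lem:rows}
Let $T_{ijk}=a_{ijk}^2+\theta_{kij}^2-c_{kij}^2$. For each $i$ and each $Q$-unit vector $Z\in\Lh$,
\begin{align}
 \sum_{j,k}T_{ijk}+\sum_k\Vert\eta_ke_i\Vert^2&\le\lambda,\label{eq:row}\\
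 \sum_k\Vert\beta_kZ\Vert^2&\le\lambda+\sum_k\Vert\eta_k\Vert^2 .\label{eq:beta}
\end{align}
\end{lem}

\begin{proof}
Let $P$ be an equivariant form. Differentiating its defining property along the flow of $Y\in\Lg$ gives
\[
 Y\big(P(X_1,X_2)\big)=P([Y,X_1],X_2)+P(X_1,[Y,X_2]).
\]
At $o$ we have $\Delta=\sum_kY_kY_k+Y_0$, where $Y_0\in\Lm$ has the value $N=-\sum_k\nabla_{Y_k}Y_k$. With $D=\sum_k(\ad Y_k)^2+\ad Y_0$ it follows that
\begin{equation}\label{eq:lap}
 \tfrac12\Delta P(X,X)=\sum_kP([Y_k,X],[Y_k,X])+P(DX,X).
\end{equation}

First take $P=q_i^{-2}Q-g$ and $X=Y_i$. Then $P(\,\cdot\,,Y_i)=0$ at $o$, so the term with $D$ drops out. The right hand side becomes $\sum_{j,k}(\theta_{kij}^2-c_{kij}^2)+\sum_k\Vert\eta_ke_i\Vert^2$. By Theorem \ref{main:Q} and Bochner's formula, the left hand side is at most $\frac\lambda2+1-\Vert A_i\Vert^2$. This proves \eqref{eq:row}.

Next take $P=Q$ and $X=Z$. Since $[\Lm,Z]\subset\Lm$, formula \eqref{eq:lap} gives
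\[
 \tfrac\lambda2\ge\sum_k\big(\Vert\beta_kZ\Vert^2+Q(\eta_k\beta_kZ,Z)\big)
 \ge\tfrac12\sum_k\big(\Vert\beta_kZ\Vert^2-\Vert\eta_k\Vert^2\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bounded}
The tensors $\omega$, $N$, $\beta_k$ and $\eta_k$ are $O(1)$.
\end{prop}

\begin{proof}
For $1\le m\le n$, add the inequalities \eqref{eq:row} for $i=1,\dots,m$, and call the result $(*)_m$. Sort the terms $T_{ijk}$ into groups whose indices agree up to order. A group contributes to $(*)_m$ those of its members whose first index is at most $m$. By \eqref{eq:coeff} and the ordering of the $q_i$, we have $T_{iii}=0$ and
\begin{equation}\label{eq:mono}
 T_{ijk}\ge a_{ijk}^2\qquad\text{whenever } i\le j .
\end{equation}

\emph{Indices $i,i,j$ with $i\ne j$.} Here $T_{iij}=T_{iji}=a_{iij}^2$ and $T_{jii}=\theta_{iji}^2-a_{iij}^2$. If the last term occurs without the other two, then $j<i$, and it is nonnegative by \eqref{eq:mono}. So the contribution is always nonnegative, and for $m=n$ it equals
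\begin{equation}\label{eq:pair}
 a_{iij}^2+\theta_{iji}^2 .
\end{equation}

\emph{Indices $i<j<k$.} Put
\[
 x=a_{ijk},\quad y=a_{jki},\quad z=a_{kij},\quad
 u=\theta_{kij}+\theta_{kji},\quad v=\theta_{jik}+\theta_{jki}.
\]
Then $c_{ijk}=x+y$, $c_{jki}=y+z$ and $c_{kij}=z+x$. Using $\theta_{kij}\theta_{kji}=c_{kij}c_{kji}$ and $\theta_{jik}\theta_{jki}=c_{jik}c_{jki}$, we find
\begin{align*}
 T_{ijk}+T_{jik}&=u^2+2xy,\\
 T_{ikj}+T_{kij}&=v^2+2xz,\\
 T_{jki}+T_{kji}&=\theta_{ijk}^2+\theta_{ikj}^2-2x(x+y+z).
\end{align*}
Also $T_{ijk},T_{ikj}\ge x^2$ and $T_{jki}\ge y^2$ by \eqref{eq:mono}. Thus the contribution is zero for $m<i$, at least $2x^2$ for $i\le m<j$, and at least $x^2+y^2+2xy\ge0$ for $j\le m<k$. For $m\ge k$ it equals
\begin{equation}\label{eq:triple}
 u^2+v^2+\theta_{ijk}^2+\theta_{ikj}^2-2x^2 .
\end{equation}

The only negative term, $-2x^2$, has therefore already appeared with a positive sign for a smaller value of $m$. Setting $s_i=2\sum_{j,k:\,i<j<k}a_{ijk}^2$, we get from $(*)_m$ that
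\[
 s_m\le m\lambda+s_1+\dots+s_{m-1}.
\]
By induction,
\begin{equation}\label{eq:ind}
 s_1+\dots+s_m\le(2^{m+1}-m-2)\,\lambda .
\end{equation}
Now $(*)_n$ shows that each $\Vert\eta_k\Vert^2$, and each square in \eqref{eq:pair} and \eqref{eq:triple}, is at most $2^{n+1}\lambda$. In particular $N=\sum_{i,j}a_{iij}e_j=O(1)$, and $\beta_k=O(1)$ by \eqref{eq:beta}.

It remains to compare the entries of $\theta$ and $a$. Those with a repeated index are all $O(1)$, since $a_{jii}=\theta_{iij}=0$ and $\theta_{jii}=a_{iij}=-a_{iji}$. For $i<j<k$ we know that $x,u,v,\theta_{ijk},\theta_{ikj}$ are $O(1)$. By \eqref{eq:coeff},
\[
 |x+y|\le|\theta_{ijk}|,\qquad
 |\theta_{jki}|\le\tfrac{q_j}{q_k}\,|y+z|\le|\theta_{ikj}|+|x-y| .
\]
So $y$, $\theta_{jki}$ and $\theta_{jik}=v-\theta_{jki}$ are $O(1)$ as well. This settles the entries with first index $i$ or $j$. Finally, with $r=q_j/q_i\ge1$,
\[
 u=(r-r^{-1})(z+x)+r^{-1}(x-y).
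\]
As $0\le r-1\le r-r^{-1}$, we obtain $(r-1)(z+x)=O(1)$. Therefore
\[
 \theta_{kij}=r(z+x)=a_{kij}+O(1),\qquad
 \theta_{kji}=u-\theta_{kij}=a_{kji}+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Gap Theorem]
Let $X=Y_i$ and $Y=Y_j$. By Proposition \ref{prop:bounded}, the upper left block of the Jacobi identity $\ad[X,Y]=[\ad X,\ad Y]$ reads
\[
 \theta_{[X,Y]}=[\theta_X,\theta_Y]+\beta_X\eta_Y-\beta_Y\eta_X=[\theta_X,\theta_Y]+O(1).
\]
Substituting $\theta=A+\omega$, and using \eqref{eq:kostant} and $[\omega_X,\omega_Y]=O(1)$, we get
\[
 R(X,Y)=\omega_{[X,Y]}-[A_X,\omega_Y]+[A_Y,\omega_X]+O(1).
\]
By \eqref{eq:inv}, $(\nabla_X\omega)_Y=\omega_{A_XY}-[A_X,\omega_Y]$. Together with $[X,Y]=A_XY-A_YX$ this gives, for $\omega_{jkl}=\langle\omega_{e_j}e_k,e_l\rangle$,
\begin{equation}\label{eq:exact}
 R_{ijkl}=\nabla_i\omega_{jkl}-\nabla_j\omega_{ikl}+O(1).
\end{equation}

The second Bianchi identity yields $\sum_i\nabla_iR_{ijkl}=\nabla_l\Ric_{jk}-\nabla_k\Ric_{jl}$, and also $\dv\Ric=0$, since $\scal$ is constant. Hence the tensor
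\[
 L_{ijkl}=R_{ijkl}-g_{il}\Ric_{jk}+g_{ik}\Ric_{jl}+g_{jl}\Ric_{ik}-g_{jk}\Ric_{il}
\]
satisfies $\sum_i\nabla_iL_{ijkl}=0$. It is skew in $i,j$, and $L=\Rm+O(1)$. Let $V$ be the $G$-invariant vector field with components $V_i=\sum_{j,k,l}L_{ijkl}\,\omega_{jkl}$. By \eqref{eq:exact},
\[
 2\dv V=\sum_{i,j,k,l}L_{ijkl}\,(\nabla_i\omega_{jkl}-\nabla_j\omega_{ikl})
 =\Vert\Rm\Vert^2+O(1)\cdot(1+\Vert\Rm\Vert).
\]
On the other hand, by \eqref{eq:inv},
\[
 \dv V=-\sum_i\langle A_iV,e_i\rangle=\langle V,N\rangle=O(1)\cdot(1+\Vert\Rm\Vert).
\]
So $\Vert\Rm\Vert^2\le O(1)\cdot(1+\Vert\Rm\Vert)$, and therefore $\Vert\Rm\Vert=O(1)$.
\end{proof}

\section{A growth estimate}\label{sec:Q}

In this section we prove Theorem \ref{main:Q}, independently of Section \ref{sec:killing}. The point is that a lower Ricci bound controls the exponential growth rate of Killing fields.

Fix $o\in M$ and let $d=\dist(o,\cdot)$. We use three textbook facts about complete manifolds (see \cite{Pet}).
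\begin{itemize}
\item If $\sec\ge-\kappa^2$, then $\nabla^2d\le\kappa\coth(\kappa d)\,g$ wherever $d$ is smooth.
\item If $\Ric\ge-(n-1)g$, then $\Delta d\le(n-1)\coth d$ on $M\setminus\{o\}$, in the sense of Calabi's upper barriers.
\item A Killing field $X$ satisfies $\nabla_v(\nabla X)=R(v,X)$. In particular, it is a Jacobi field along each geodesic, and it is determined by $(X,\nabla X)$ at one point.
\end{itemize}

\begin{lem}\label{lem:growth}
Let $(M,g)$ be complete, with bounded curvature and $\Ric\ge-g$. For each Killing field $X$ there is a constant $c$ with
\[
 \Vert X\Vert+\Vert\nabla X\Vert\le c\,(1+d)\,e^{2d}.
\]
\end{lem}

The constant $c$ depends on the curvature bound. This does no harm, since only the exponent will be used.

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $o$, with $\ell\ge2$. The letter $c$ denotes constants independent of $\gamma$ and $\ell$. On $(0,\ell)$ the Hessian $U=\nabla^2d$ solves the Riccati equation
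\[
 U'+U^2+R(\cdot,\gamma')\gamma'=0 .
\]
The function $d+\dist(\gamma(\ell),\cdot)$ attains its minimum along $\gamma$, so its Hessian is nonnegative there. Hessian comparison for both summands gives $-c\le U\le c$ on $[1,\ell-1]$. Integrating the trace of the Riccati equation, we obtain
\[
 \int_1^{\ell-1}\Vert U\Vert^2=\tr U(1)-\tr U(\ell-1)-\int_1^{\ell-1}\Ric(\gamma',\gamma')\le\ell+c .
\]
Since $1+\Vert U\Vert\le\frac12(3+\Vert U\Vert^2)$, it follows that $\int_1^{\ell-1}(1+\Vert U\Vert)\le2\ell+c$.

With $J=X'-UX$, the Jacobi equation for $X$ becomes
\[
 X'=UX+J,\qquad J'=-UJ .
\]
Gronwall's inequality gives $\Vert X\Vert\le ce^{2\ell}$ on $[1,\ell-1]$. Integrating $(\nabla X)'=R(\gamma',X)$ then gives $\Vert\nabla X\Vert\le c\ell e^{2\ell}$ on the same interval. The pair $(X,\nabla X)$ solves a linear system with bounded coefficients along $\gamma$, so passing from $\ell-1$ to $\ell$ costs only a constant factor.
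\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Q}]
A homogeneous space is complete and has bounded curvature, so Lemma \ref{lem:growth} applies. Let $\cE$ be the vector space of equivariant forms. It is finite-dimensional, because such a form is determined by its value at $o$. It contains the positive definite form
\[
 Q^0(X,X)=\Vert X\Vert^2+\Vert\nabla X\Vert^2 .
\]
Every $P\in\cE$ satisfies $-cQ^0\le P\le cQ^0$ for some $c$, first at $o$ and then everywhere by equivariance. Put $\psi=\cosh(5d)$. By Lemma \ref{lem:growth}, $P(X,X)/\psi\to0$ at infinity for every $X\in\Lg$.

We claim that
\begin{equation}\label{eq:max}
 P\in\cE,\quad(\lambda-\Delta)P\ge0\qquad\Longrightarrow\qquad P\ge0 .
\end{equation}
Laplace comparison and $\tanh(5d)\le5\tanh d$ give $\Delta\psi\le25n\,\psi$ in the barrier sense. (Near $o$ the function $\psi$ is smooth.) Suppose that $h=P(X,X)$ is negative somewhere. Then $h/\psi$ attains a negative minimum $-\mu$ at a point $p$, so $h+\mu\psi\ge0$ with equality at $p$. There
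\[
 0\le\Delta h+25n\,\mu\psi\le\lambda h+25n\,\mu\psi=-n\,\mu\psi<0,
\]
which is absurd. This proves \eqref{eq:max}.

Applying \eqref{eq:max} to $\pm P$ shows that the linear map $\lambda-\Delta:\cE\to\cE$ is injective, hence bijective. Define $Q\in\cE$ by
\[
 \lambda Q-\Delta Q=Q^0 .
\]
Then $\Delta Q\le\lambda Q$, and $Q\ge0$ by \eqref{eq:max}. If $Q(X,X)$ vanishes at some point, it has a minimum there. At that point $Q^0(X,X)=-\Delta Q(X,X)\le0$, so $X=0$. Thus $Q$ is positive definite.
\end{proof}

\section{Curvature estimates}\label{sec:flow}

We now pass to the Ricci flow. As in \cite{BLS}, the Gap Theorem is combined with the evolution of the scalar curvature. In place of the doubling time estimate we use the differential inequality for $\Vert\Ric\Vert$, which is also noted there.

\begin{proof}[Proof of Theorem \ref{main:flow}]
The functions $s=\scal$ and $\rho=\Vert\Ric\Vert$ depend only on $t$. The standard evolution equations (see \cite{CLN}) and the Gap Theorem therefore give, with $C_0=C_0(n)$,
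\[
 s'=2\rho^2,\qquad
 (\rho^2)'=-2\Vert\nabla\Ric\Vert^2+4\sum R_{ijkl}\Ric_{il}\Ric_{jk}\le4C_0\,\rho^3 .
\]
The function $\rho$ is Lipschitz, and $\rho'\le2C_0\rho^2=C_0s'$ almost everywhere. Hence $\rho-C_0s$ is nonincreasing.

Let $\sigma=s(b)-s(a)\ge0$. By the mean value theorem, $2\rho(t)^2=\sigma/(b-a)$ for some $t\in(a,b)$. Consequently
\[
 \rho(b)\le\rho(t)+C_0\sigma=\sqrt{\tfrac{\sigma}{2(b-a)}}+C_0\sigma
 \le(1+C_0)\max\big\{\tfrac1{b-a},\sigma\big\}.
\]
The Gap Theorem at time $b$ gives the claim with $C(n)=C_0(1+C_0)$.
\end{proof}

\section{The size of the gap}\label{sec:size}

In \cite{BLS} the Gap Theorem is stated for the Weyl tensor $\Wc$. We close by deriving that version, with a lower bound for the gap.

\begin{prop}
There is a polynomial $p$ such that Theorem \ref{main:gap} holds with $C_0(n)=p(n)\,2^n$. Moreover, every homogeneous space $(M^n,g)$ satisfies
\[
 \Vert\Wc\Vert\le(1-\epsilon(n))\cdot\Vert\Rm\Vert,\qquad \epsilon(n)=\frac1{2n\,C_0(n)^2}.
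\]
\end{prop}

\begin{proof}
Apart from the induction \eqref{eq:ind}, each step in Section \ref{sec:killing} loses at most a factor polynomial in $n$. Up to such factors, the tensors in Proposition \ref{prop:bounded} are bounded by $2^{n/2}$. The terms $O(1)$ in the proof of the Gap Theorem are at most quadratic in these tensors, which gives the first claim.

The tensor $\Wc$ is trace free and orthogonal to $\Rm-\Wc$. Hence
\[
 C_0^{-2}\,\Vert\Rm\Vert^2\le\Vert\Ric\Vert^2\le n\,\Vert\Rm-\Wc\Vert^2
 =n\big(\Vert\Rm\Vert^2-\Vert\Wc\Vert^2\big),
\]
and the second claim follows.
\end{proof}

Examples in \cite{BLS} show that the best possible $\epsilon(n)$ tends to zero as $n\to\infty$. We do not know whether it decays exponentially.

\end{document}
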